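\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\EFA}{\mathrm{EFA}}
\newcommand{\RCAo}{\mathsf{RCA_0}}
\newcommand{\WKLo}{\mathsf{WKL_0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\title{A short proof of a linear bound on ordinal-valued\\ Ramsey numbers for pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ko{\l}odziejczyk and Yokoyama proved the partition relation $\omega^{300n}\to(\omega^n)^2_2$ for finite sets that are large in the sense of Ketonen and Solovay. We prove it, with $2n+4$ in place of $300n$, by a one-page induction whose only Ramsey-theoretic input is the ordinary finite Ramsey theorem. With different constants, the same induction gives $\omega^{kn+2}\to(\omega^n)^2_k$, which slightly improves a recent bound of Le Hou\'erou and Patey.
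\end{abstract}

\section*{Introduction}

This paper gives a short proof of a combinatorial theorem that has applications in proof theory.

The theorem concerns the scale of Ketonen and Solovay \cite{KS81}, on which finite sets of natural numbers are measured by ordinals. The part of the scale that we need works as follows:
\begin{itemize}
\item a single point is $\omega^0$-large,
\item $d$ successive $\omega^n$-large sets make an $\omega^n\cdot d$-large set,
\item a point $x$ followed by an $\omega^n\cdot x$-large set makes an $\omega^{n+1}$-large set.
\end{itemize}
Write $\alpha\to(\beta)^2_k$ if, whenever $X$ is $\alpha$-large and $\min X\ge3$, each $k$-colouring of $[X]^2$ has a $\beta$-large homogeneous set.

Ketonen and Solovay showed that $\omega^{k+4}\to(\omega)^2_k$. For homogeneous sets of size $\omega^n$, the general estimates of Bigorajska and Kotlarski \cite{BK02} lead beyond $\omega^\omega$. Patey and Yokoyama \cite{PY}, in the course of determining the proof-theoretic strength of Ramsey's theorem for pairs, showed by infinitary methods that some finite power of $\omega$ suffices. Ko{\l}odziejczyk and Yokoyama \cite{KY} then found a finitary proof of the explicit bound
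\begin{equation}\label{eq:KY}
\omega^{300n}\to(\omega^n)^2_2.
\end{equation}
They extract a sparse subset, prove a pigeonhole principle for large sets, and derive from it a grouping theorem. Using the Ketonen--Solovay theorem twice, they then make the colouring first transitive (the Erd\H{o}s--Moser step) and finally constant. Recently, Le Hou\'erou and Patey \cite{LP} lowered the exponent to $kn+3$ for $k$ colours and $\min X\ge18$. Their proof also goes through separate bounds for an Erd\H{o}s--Moser principle and for transitive colourings. For a parameterized notion of largeness, Le Hou\'erou, Patey and Yokoyama \cite[Lemma 5.4]{LPY} avoid this decomposition, but apply a grouping theorem at each step of their induction.

We obtain (\ref{eq:KY}) in the stronger form
\begin{equation}\label{eq:ours}
\omega^{2n+4}\to(\omega^n)^2_2
\end{equation}
from one inductive statement, Lemma~\ref{lem:main}. Three features of that statement keep the proof short. First, it produces a set whose points all have the same colours towards a prescribed small set of parameters. The induction hypothesis can therefore be used to stabilize the colours between blocks, and no pigeonhole or grouping theorem for large sets is needed. Second, it treats all ways of dividing the exponent between the colours at once. It then does not matter which colour appears between the blocks, and transitive colourings play no role. Third, it asks for $\omega^a\cdot p$-large sets with $p$ fixed in advance. Hence the number of blocks required is known beforehand, and the finite Ramsey theorem replaces the Ketonen--Solovay theorem.

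Several ingredients come from earlier work. Families of blocks with constant colours between them are the groupings of \cite{PY}, where they are likewise used to assemble large sets from smaller ones. Stabilizing a block against all earlier points and against one representative of each later block is the idea of \cite[Lemma 2.6]{KY}. Induction on the sum of the targets for the colours goes back to Erd\H{o}s and Szekeres \cite{ES}. Our invariant is an ordinal analogue of the familiar fact that the clique number times the independence number of a cograph is at least its order; see \cite{KSun} for a recent use of such a fact in proof theory.

Section~\ref{sec:largeness} contains the definitions and two elementary lemmas. In Section~\ref{sec:calculation}, we prove (\ref{eq:ours}), and afterwards adjust the constants to get $\omega^{kn+2}\to(\omega^n)^2_k$. Section~\ref{sec:logic} checks that the proof is elementary enough for the applications to logic.

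\section{Largeness and Ramsey largeness}\label{sec:largeness}

All sets whose largeness is considered are finite sets of integers $\ge3$. We write $A<B$ if each element of $A$ is below each element of $B$, and $x<B$ for $\{x\}<B$. ``Contains a set'' always means ``has as a subset''.

For $\alpha<\omega^\omega$ in Cantor normal form and $x\in\N$, the ordinal $\alpha[x]$ is given by
\[
0[x]=0,\qquad(\beta+1)[x]=\beta,\qquad(\beta+\omega^{n+1})[x]=\beta+\omega^n\cdot x.
\]
For $X=\{x_1<\dots<x_\ell\}$, put $\alpha[X]=\alpha[x_1]\cdots[x_\ell]$.

\begin{definition}[largeness \cite{KS81,KY}]
A set $X$ is \emph{$\alpha$-large} if $\alpha[X]=0$. It is \emph{$\RT^2_k$-$\alpha$-large} if every colouring $P\colon[X]^2\to k$ is constant on the pairs from some $\alpha$-large subset of $X$.
\end{definition}

We first unfold the definition.

\begin{lemma}\label{lem:unfold}
Let $n\ge0$ and $d\ge1$.
\begin{enumerate}
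\item A set contains an $\omega^n\cdot d$-large set if and only if it contains $\omega^n$-large sets $X_1<\dots<X_d$.
\item An $\omega^{n+1}$-large set with minimum $x$ contains $\omega^n$-large sets $X_1,\dots,X_x$ such that $x<X_1<\dots<X_x$.
\item If $H$ is $\omega^n\cdot d$-large, $y<H$ and $3\le y\le d$, then $\{y\}\cup H$ contains an $\omega^{n+1}$-large set.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta=\omega^n\cdot(d-1)$. For $0<\gamma\le\omega^n$ we have $(\beta+\gamma)[x]=\beta+\gamma[x]$. So the descent from $\omega^n\cdot d$ along a set stays above $\beta$ until it has read an $\omega^n$-large initial segment, and at that moment it equals $\beta$. For the forward direction of 1, cut off such a shortest initial segment $d$ times. For the converse, replace each $X_i$ by its shortest $\omega^n$-large initial segment and take the union. Parts 2 and 3 follow from 1, because $\omega^{n+1}[x]=\omega^n\cdot x$.
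\end{proof}

In particular, we can lower the coefficient $d$ or the exponent $n$ by passing to a subset. Next, we note that a large set covers a long distance.

\begin{lemma}\label{lem:growth}
Let $S$ be $\omega^r$-large and $q=\min S$. If $r\ge2$, then $\max S\ge2^q$. If $r\ge3$, then $\max S\ge2^{2^{2^q}}\ge64^q$.
\end{lemma}

\begin{proof}
The maximum of an $\omega$-large set is at least twice its minimum. If $r\ge2$, then $S$ contains $q$ successive $\omega$-large sets, which gives the first bound. If $r\ge3$, then $S$ contains three successive $\omega^2$-large sets, and we apply the first bound three times. Finally, $2^{2^q}\ge6q$ for $q\ge3$.
\end{proof}

We use the finite Ramsey theorem with its standard bound (cf.~\cite{ES}): \emph{for $k\ge2$, any $k$-colouring of the pairs from a set of $k^{kt}$ points has a homogeneous set of size $t$.} (Choose a point and keep only its largest monochromatic neighbourhood. This can be done $kt$ times, and some colour is used at least $t$ times.)

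The theorem to be proved is the following.

\begin{theorem}\label{thm:main}
For each $n\in\N$, every $\omega^{2n+4}$-large set $X$ with $\min X\ge3$ is $\RT^2_2$-$\omega^n$-large.
\end{theorem}

This implies (\ref{eq:KY}), which is \cite[Theorem 1.6]{KY}. Indeed, for $n\ge1$ an $\omega^{300n}$-large set contains an $\omega^{2n+4}$-large set, and for $n=0$ any singleton is homogeneous and $\omega^0$-large.

\section{The calculation}\label{sec:calculation}

Fix a set $X$ and a colouring $P\colon[X]^2\to2$. Pairs are unordered, so $P(x,y)=P(y,x)$. A set is \emph{$c$-homogeneous} if all its pairs have colour $c$.

\subsection{Rich uniform sets}

\begin{definition}[uniformity and richness]
Let $Y\subseteq X$ be nonempty, $m\ge0$ and $p\ge1$.
\begin{enumerate}
\item $Y$ is \emph{uniform over} $W\subseteq X\setminus Y$ if $P(w,y)=P(w,y')$ for all $w\in W$ and $y,y'\in Y$.
\item $Y$ is \emph{$(m,p)$-rich} if, whenever numbers $a_e\in\N$ with $\sum_e a_e<m$ are assigned to the colours $e$, there is a colour $e$ such that $Y$ contains an $e$-homogeneous $\omega^{a_e}\cdot p$-large set.
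\end{enumerate}
\end{definition}

The next lemma is the heart of the paper.

\begin{lemma}\label{lem:main}
Let $m\ge0$ and $p\ge1$. Suppose that $Z\subseteq X$ is $\omega^{m+3}$-large with $\min Z\ge64^p$, and that $W\subseteq X\setminus Z$ has at most $p$ elements. Then $Z$ contains an $(m,p)$-rich set which is uniform over $W$.
\end{lemma}

\begin{proof}
We use induction on $m$, for all $p$, $Z$ and $W$ simultaneously. For $m=0$ the richness condition is vacuous, so any singleton in $Z$ will do.

Let $m\ge1$, and put $z=\min Z$ and $d=32^p$. Since $2d\le z$, Lemma~\ref{lem:unfold}.2 gives $\omega^{m+2}$-large sets $S_j,Z_j\subseteq Z$ with
\[
z<S_1<Z_1<\dots<S_d<Z_d.
\]
The sets $S_j$ serve only to create gaps. Put $p_j=\min S_j$. Then $p_j>p$, and $\min Z_j\ge64^{p_j}$ by Lemma~\ref{lem:growth}.

\medskip\noindent
\emph{Step 1: stabilizing the colours.} For $j=d,d-1,\dots,1$, in this order, we choose a set $Y_j\subseteq Z_j$ and put $y_j=\min Y_j$. At stage $j$, consider
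\[
W_j=W\cup Z_1\cup\dots\cup Z_{j-1}\cup\{y_{j+1},\dots,y_d\}.
\]
This set is disjoint from $Z_j$. The blocks $Z_1,\dots,Z_{j-1}$ lie in the interval $(z,p_j)$, and $p+d\le z$, so
\[
|W_j|\le p+(p_j-z)+d\le p_j.
\]
By the induction hypothesis, we can take $Y_j\subseteq Z_j$ to be $(m-1,p_j)$-rich and uniform over $W_j$. Now if $i<j$, $u\in Y_i$ and $v\in Y_j$, then $u\in W_j$ and $y_j\in W_i$. Therefore
\begin{equation}\label{eq:cross}
P(u,v)=P(u,y_j)=P(y_i,y_j).
\end{equation}

\medskip\noindent
\emph{Step 2: selecting blocks.} There are at most $2^p$ possible sequences $(P(w,y_j))_{w\in W}$, so at least $d/2^p=16^p$ of the points $y_j$ have the same one. By the finite Ramsey theorem, $2p$ of these points form a $c$-homogeneous set $\{y_j:j\in J\}$ for some colour $c$. Put
\[
Y=\bigcup_{j\in J}Y_j.
\]
Each $Y_j$ is uniform over $W$, and the points $y_j$ with $j\in J$ have the same colours towards $W$. Thus $Y$ is uniform over $W$. By (\ref{eq:cross}), all pairs joining two different blocks of $Y$ have colour $c$.

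\medskip\noindent
\emph{Step 3: checking richness.} Let $\sum_e a_e<m$. If $a_c=0$, then any $p$ of the points $y_j$, $j\in J$, form a $c$-homogeneous $\omega^0\cdot p$-large set, and we are done.

If $a_c>0$, apply the $(m-1,p_j)$-richness of each $Y_j$, $j\in J$, with $a_c-1$ in place of $a_c$. If for some $j$ this yields a colour $e\ne c$, then $Y_j$ contains an $e$-homogeneous $\omega^{a_e}\cdot p_j$-large set, and we are done because $p_j>p$. Otherwise, each of these $Y_j$ contains a $c$-homogeneous $\omega^{a_c-1}\cdot p_j$-large set $H_j$.

Split $J$ into $p$ pairs of consecutive members. For each such pair $i<j$ we have $y_i<p_j<H_j$, so $\{y_i\}\cup H_j$ contains an $\omega^{a_c}$-large set by Lemma~\ref{lem:unfold}.3. These $p$ sets are successive, so their union contains an $\omega^{a_c}\cdot p$-large set. The union is $c$-homogeneous, because its intersection with each block is $c$-homogeneous and all pairs between blocks have colour $c$.
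\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to apply the lemma with $\min X$ as the only parameter.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n\ge1$. Let $X$ be $\omega^{2n+4}$-large and $x=\min X$. Take $\omega^{2n+3}$-large sets $S,Z\subseteq X$ with $x<S<Z$. By Lemma~\ref{lem:growth}, $\min Z\ge64^x$. Lemma~\ref{lem:main} gives a $(2n,x)$-rich set $Y\subseteq Z$ and a colour $c$ such that $P(x,y)=c$ for all $y\in Y$.

Apply richness with $a_c=n-1$ and $a_{1-c}=n$. If $Y$ contains a $(1-c)$-homogeneous $\omega^n\cdot x$-large set, we are done. Otherwise it contains a $c$-homogeneous $\omega^{n-1}\cdot x$-large set $H$, and then $\{x\}\cup H$ is $c$-homogeneous and $\omega^n$-large.
\end{proof}

\subsection{More colours and a smaller exponent}

The proof of (\ref{eq:KY}) and (\ref{eq:ours}) is now complete. A slightly more economical choice of the gaps gives the following strengthening of the bound in \cite{LP}.

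\begin{theorem}\label{thm:k}
Let $k\ge2$ and $n\ge1$. Every $\omega^{kn+2}$-large set $X$ with $\min X\ge3$ is $\RT^2_k$-$\omega^n$-large.
\end{theorem}

\begin{proof}
Fix $P\colon[X]^2\to k$, and define uniformity and richness as before. We claim that the conclusion of Lemma~\ref{lem:main} holds whenever
\[
p\ge5k,\quad Z\text{ is }\omega^{m+1}\text{-large},\quad\min Z\ge2^{2^p},\quad W\subseteq X\setminus Z,\quad|W|\le p.
\]
For $m=0$ a singleton works, even without the assumption on $\min Z$. For $m\ge1$, put $z=\min Z$ and $d=k^p\cdot k^{2kp}$. As $p\ge5k\ge10$, we have
\[
p+d\le3d\le k^{p^2}\le2^{p^3}\le2^{2^p}\le z.
\]
So $Z$ contains $\omega^m$-large sets $S_j,S'_j,Z_j$ with
\[
z<S_1<S'_1<Z_1<\dots<S_d<S'_d<Z_d.
\]
Put $p_j=\min S_j>p$. If $m\ge2$, then Lemma~\ref{lem:growth}, applied to $S_j$ and $S'_j$, gives $\min Z_j\ge2^{2^{p_j}}$. If $m=1$, this bound is not needed. Hence the induction hypothesis applies to $Z_j$ and $p_j$, and Step~1 is unchanged. In Step~2, at least $d/k^p=k^{2kp}$ of the points $y_j$ have the same colours towards $W$, so $2p$ of them form a homogeneous set. Step~3 does not depend on the number of colours. This proves the claim.

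Now let $x=\min X$, take $\omega^{kn+1}$-large sets $S,S',Z\subseteq X$ with $x<S<S'<Z$, and put $p=\max S$. By Lemma~\ref{lem:unfold}.2, an $\omega^r$-large set has at least $3^r$ elements, so $p\ge3^{k+1}\ge5k$. Since $kn+1\ge3$, Lemma~\ref{lem:growth} applied to $S'$ gives $\min Z\ge2^{2^p}$. By the claim, $Z$ contains a $(kn,p)$-rich set joined to $x$ in a single colour $c$. Apply richness with $a_c=n-1$ and $a_e=n$ for $e\ne c$. We obtain either a homogeneous $\omega^n\cdot p$-large set, or a $c$-homogeneous $\omega^{n-1}\cdot p$-large set $H$. In the latter case, the homogeneous set $\{x\}\cup H$ contains an $\omega^n$-large set by Lemma~\ref{lem:unfold}.3.
\end{proof}

\begin{remark}
Only the additive constant in Theorem~\ref{thm:k} is open to improvement. By a theorem of Kotlarski, Piekart and Weiermann \cite[Theorem 5.4]{KPW}, as translated to the present notion of largeness in \cite{LP}, every $\RT^2_k$-$\omega^n$-large set is $\omega^{kn-1}$-large.
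\end{remark}

\section{Consequences for the strength of Ramsey's theorem}\label{sec:logic}

The applications of (\ref{eq:KY}) require it to be provable in a weak theory, uniformly in $n$. In \cite[Corollary 3.1]{KY}, this is established for Elementary Function Arithmetic, $\EFA$, which has exponentiation and induction for bounded formulas. The present proof has the same property.

\begin{corollary}\label{cor:efa}
Theorems~\ref{thm:main} and~\ref{thm:k}, with $n$ and $k$ universally quantified, are provable in $\EFA$.
\end{corollary}

\begin{proof}
Fix $X$ and $P$. The statement proved by induction on $m$ in Lemma~\ref{lem:main} quantifies only over subsets of $X$, numbers $p\le\max X$, and assignments of numbers below $m$ to the colours. Largeness is an elementary predicate, so this statement is bounded in the language with exponentiation. Step~1 is a bounded recursion which chooses at most $\max X$ subsets of $X$, say each time the one with the least code. The same applies to the claim in the proof of Theorem~\ref{thm:k}. The arguments of Section~\ref{sec:largeness}, including the one for the finite Ramsey theorem, are also bounded inductions.
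\end{proof}

Corollary~\ref{cor:efa} can therefore replace \cite[Corollary 3.1]{KY} in its applications. These include the proof in \cite[Section 3]{KY} of the Patey--Yokoyama theorem that $\WKLo+\RT^2_2$ is $\forall\Sigma^0_2$-conservative over $\RCAo$, and the polynomial bound on the accompanying increase in proof size due to Ko{\l}odziejczyk, Wong and Yokoyama \cite{KWY}.

\end{document}
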